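# A one-page proof of the sharp Bernstein inequality for rational functions on Jordan curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalmykov and Nagy proved an asymptotically sharp Bernstein inequality for rational functions on an analytic Jordan curve. We derive it from the maximum principle, Taylor's formula and one contour integral. No earlier Bernstein-type inequality is used. Short variants of the proof give a bounded additive remainder and extend the inequality to any compact set that is a $C^{1,\alpha}$ arc near the point considered. The extension includes an inequality conjectured by Kalmykov, Nagy and Totik for unions of arcs and curves.

## 1. Introduction

Let $\Gamma\subset\mathbb C$ be an analytic Jordan curve. Let $G_1$ and $G_2$ be its interior and exterior in the Riemann sphere $\widehat{\mathbb C}$. Fix a point $u_0\in\Gamma$ and a closed set $Z\subset\widehat{\mathbb C}$ disjoint from $\Gamma$. Let $\mathbf n_j$ be the unit normal at $u_0$ pointing into $G_j$.

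For a rational function $f$ with poles in $Z$, put

$$
M_j=\sum_{a\in G_j}\frac{\partial g_{G_j}(u_0,a)}{\partial \mathbf n_j},\qquad M=\max(M_1,M_2),
$$

where $g_{G_j}(\cdot,a)$ is the Green function of $G_j$ with pole $a$. Sums and products over $a$ run over the poles of $f$, with multiplicity. We write $\|f\|_\Gamma=\max_\Gamma|f|$. The letters $c,C$ denote positive constants that depend only on $\Gamma,u_0,Z$ and may change from line to line.

**Theorem 1.** *Every rational function $f$ of degree $n\ge1$ with poles in $Z$ satisfies*

$$
|f'(u_0)|\le \bigl(1+Cn^{-1/3}\bigr)\,M\,\|f\|_\Gamma .
$$

With $o(1)$ in place of $Cn^{-1/3}$, this is the main theorem of Kalmykov and Nagy [4, Theorem 1].

### Previous results and proofs

For the circle, Borwein and Erdélyi [2] proved the inequality with no error term. The polynomial case is due to Nagy and Totik [7] for $C^2$ curves, and to Kalmykov and Nagy [3] for analytic arcs.

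The proof in [4] transfers the problem to the circle. It splits $f$ according to the location of its poles and controls the pieces by a Gonchar–Grigorjan estimate. It then builds a new rational function, using fast decreasing polynomials and interpolation, and applies [2].

The simplest proof I know of is that of Kalmykov, Nagy and Totik [5, §§3–4]. It avoids fast decreasing polynomials, but still needs the Borwein–Erdélyi inequality, the Gonchar–Grigorjan estimate and a Bernstein–Walsh approximation theorem. By further arguments, [5] obtains the inequality for a single $C^2$ curve or arc, the most general form previously known to me. The polynomial inequality for unions of smooth arcs and curves is stated as a conjecture in [6, §5.2].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses none of the tools just listed, and it neither decomposes nor approximates $f$. That section is complete by itself.

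The remaining sections give two further results by the same method.

- On analytic curves the best constant is $M+O(1)$ (Theorem 2). This includes the sharpness statement [4, Theorem 3].
- The inequality holds on any compact set that is a $C^{1,\alpha}$ arc near $u_0$ (Theorem 3). This includes [4, Theorem 2], [5, Theorems 2.1 and 2.4], and the inequality conjectured in [6].

### Sources of the ideas

An argument going back to Szegő bounds $f$ near $u_0$ by the maximum principle and then applies Cauchy's formula. It appears in [4, 5], where it gives only the rough bound $Cn\|f\|_\Gamma$. Our observation is that the same argument gives the sharp constant if the Cauchy kernel $1/z^2$ is replaced by $1/(z^2\cos z)$.

This kernel is classical. It underlies the interpolation formula of M. Riesz [10] and its version for entire functions of exponential type [1, Chapter 11]. The lemma below is a truncated form of that formula. Tao [11, Theorem 1.6] recently proved related local Bernstein inequalities, which we do not need.

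## 2. Proof of Theorem 1

For an integer $N\ge1$, let $Q_N$ be the square $|\operatorname{Re}z|\le\pi N$, $|\operatorname{Im}z|\le\pi N$.

**Lemma.** *If $F$ is holomorphic near $Q_N$ and $|F(z)|\le Ae^{|\operatorname{Im}z|}$ on $Q_N$, then $|F'(0)|\le A(1+1/N)$.*

*Proof.* Put $x_k=(k+\tfrac12)\pi$. The residue theorem gives

$$
F'(0)=\sum_{k=-N}^{N-1}\frac{(-1)^kF(x_k)}{x_k^2}+\frac1{2\pi i}\int_{\partial Q_N}\frac{F(z)}{z^2\cos z}\,dz .
$$

The sum has modulus at most $A$, because $\sum_{k\in\mathbb Z}x_k^{-2}=1$.

Write $y=\operatorname{Im}z$. On the vertical sides $|\cos z|=\cosh y$, and on the horizontal sides $|\cos z|\ge\sinh\pi N$. Hence $|\cos z|\ge\frac49e^{|y|}$ on $\partial Q_N$, and the last term has modulus at most

$$
\frac{8\pi N}{2\pi}\cdot\frac{9A}{4(\pi N)^2}\le\frac AN. \qquad\square
$$

To prove the theorem, translate, rotate and normalize so that $u_0=0$, $\mathbf n_1=i$, $\mathbf n_2=-i$ and $\|f\|_\Gamma=1$.

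**Step 1: Taylor's formula.** Let $\varphi_j$ map $G_j$ conformally onto the unit disc. Since $\Gamma$ is analytic, $\varphi_j$ extends conformally across $\Gamma$ by reflection. For $a\in Z\cap G_j$, the Green function of $G_j$ with pole $a$ is

$$
g_a=\log|b_a|,\qquad b_a(u)=\frac{1-\overline{\varphi_j(a)}\,\varphi_j(u)}{\varphi_j(u)-\varphi_j(a)} .
$$

The set $Z\cap G_j$ is compact, so $|\varphi_j(a)|\le\rho$ for a fixed $\rho<1$, while $|\varphi_j(0)|=1$. The formula therefore defines $g_a$ as a harmonic function on a fixed disc $|u|<2r$ disjoint from $Z$, bounded there uniformly in $a$. Consequently its second derivatives are uniformly bounded for $|u|\le r$.

Since $g_a$ vanishes on $\Gamma$, its value and its tangential derivative at $0$ are zero. Its normal derivative is

$$
\lambda_a:=\frac{\partial g_a}{\partial\mathbf n_j}(0)=|\varphi_j'(0)|\,\frac{1-|\varphi_j(a)|^2}{|\varphi_j(0)-\varphi_j(a)|^2}\in[c,C].
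$$

It follows that

$$
M\ge\tfrac12(M_1+M_2)\ge cn, \tag{1}
$$

and Taylor's formula gives

$$
g_a(u)\le\lambda_a|\operatorname{Im}u|+C|u|^2\qquad(|u|\le r). \tag{2}
$$

**Step 2: the maximum principle.** The function $f/\prod_{a\in G_j}b_a$ is holomorphic on $\overline{G_j}$ and has modulus at most $1$ on $\Gamma$. Hence

$$
\log|f|\le H_j:=\sum_{a\in G_j}g_a\qquad\text{on }\overline{G_j}. \tag{3}
$$

Every point lies in $\overline{G_1}$ or in $\overline{G_2}$, so (2) and (3) give

$$
|f(u)|\le\exp\bigl(M|\operatorname{Im}u|+Cn|u|^2\bigr)\qquad(|u|\le r). \tag{4}
$$

**Step 3: rescaling.** Put $F(z)=f(z/M)$ and $N=\lceil n^{1/3}\rceil$. For $z\in Q_N$, (1) gives $|z/M|\le Cn^{-2/3}$. So for large $n$ the function $F$ is holomorphic near $Q_N$, and (4) gives

$$
|F(z)|\le \exp(Cn^{-1/3})\,e^{|\operatorname{Im}z|}\qquad(z\in Q_N).
$$

By the lemma,

$$
\frac{|f'(0)|}{M}=|F'(0)|\le\exp(Cn^{-1/3})\,(1+n^{-1/3})\le1+Cn^{-1/3}.
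$$

For the finitely many remaining $n$, (4) and Cauchy's estimate give $|f'(0)|\le C$. By (1), these cases are covered by enlarging the constant. This proves Theorem 1. $\blacksquare$

## 3. A bounded remainder, and sharpness

The loss in Step 3 comes from the quadratic term in (4). A nonlinear change of variable removes it.

**Theorem 2.** *In the setting of Theorem 1:*

*(a) Every rational function $f$ with poles in $Z$ satisfies $|f'(u_0)|\le(M+C)\|f\|_\Gamma$.*

*(b) For any $a_1,\dots,a_n\in Z$, repetitions allowed, there is a rational function $f$ with exactly these poles such that $|f'(u_0)|\ge(M-o(1))\|f\|_\Gamma$. Here $o(1)\to0$ as $n\to\infty$, uniformly in the choice of poles.*

We keep the normalization and notation of Section 2.

*Proof of (a).* As above, Cauchy's estimate handles bounded $n$, so assume that $n$ is large. Let $\sigma,\tau$ be the holomorphic functions on $|u|<2r$ that vanish at $0$ and satisfy

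$$
\operatorname{Im}\sigma=\tfrac12(H_1-H_2),\qquad \operatorname{Im}\tau=\tfrac12(H_1+H_2).
$$

The linear parts of $H_1$ and $H_2$ at $0$ are $M_1\operatorname{Im}u$ and $-M_2\operatorname{Im}u$. Therefore

$$
s:=\sigma'(0)=\tfrac12(M_1+M_2),\qquad\tau'(0)=\tfrac12(M_1-M_2).
$$

By (3), $\log|f|\le\max(H_1,H_2)=\operatorname{Im}\tau+|\operatorname{Im}\sigma|$. Equivalently,

$$
|fe^{i\tau}|\le e^{|\operatorname{Im}\sigma|}.
$$

By Step 1, $s\ge cn$ and $|\sigma''|\le Cn$ for $|u|\le r$. So there is a fixed $\delta\in(0,r)$ with $|\sigma(u)-su|\le s\delta/2$ for $|u|=\delta$. By Rouché's theorem, $\sigma$ takes each value in the disc $|z|<s\delta/2$ exactly once in $|u|<\delta$. Thus $\sigma^{-1}$ is holomorphic on that disc, which contains $Q_N$ for $N=\lfloor s\delta/9\rfloor\ge1$.

The lemma, applied to $F=(fe^{i\tau})\circ\sigma^{-1}$ with $A=1$, gives

$$
|f'(0)+i\tau'(0)f(0)|\le s(1+1/N)\le s+18/\delta .
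$$

Since $|f(0)|\le1$ and $s+|\tau'(0)|=M$, we obtain $|f'(0)|\le M+18/\delta$. $\square$

*Proof of (b).* As in [4], we start from a Blaschke product. We then use the classical construction of Faber polynomials.

Choose $j$ with $M_j=M$, and let $h=\prod_{a_k\in G_j}b_{a_k}$. Then $|h|=1$ on $\Gamma$ and $|h'(0)|=M$. By (1) and $\lambda_a\le C$, the product has $m\ge cn$ factors.

Fix $R>1$ so close to $1$ that $\varphi_j^{-1}$ is conformal near $\{|w|\le R\}$ and the domain $D=\varphi_j^{-1}(\{|w|<R\})$ has its boundary in $\mathbb C$. By compactness, there is a fixed $q<1$ such that $|b_a|\le q$ on $\partial D$ for all $a\in Z\cap G_j$. Hence $|h|\le q^m$ on $\partial D$.

Let $f$ be the rational function that has the same principal parts as $h$ in $D$ and no other poles. Fix its additive constant by $f(\infty)=0$ if $\infty\notin D$, and by $(h-f)(\infty)=0$ if $\infty\in D$. Orient $\partial D$ positively with respect to $D$. For $u\in D\cap\mathbb C$,

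$$
h(u)-f(u)=\frac1{2\pi i}\int_{\partial D}\frac{h(\xi)-f(\xi)}{\xi-u}\,d\xi=\frac1{2\pi i}\int_{\partial D}\frac{h(\xi)}{\xi-u}\,d\xi .
$$

The second equality is Cauchy's theorem in the complement of $D$.

Thus $h-f$ and its derivative are $O(q^m)$ on $\Gamma$, so

$$
\|f\|_\Gamma\le1+Cq^m,\qquad|f'(0)|\ge M-Cq^m .
$$

Add to $f$ a sufficiently small nonzero multiple of a rational function whose poles are the remaining $a_k$. Both bounds persist with a larger $C$. Since $Mq^m\le Cnq^{cn}\to0$, the claim follows. $\square$

## 4. Arcs, unions and lower smoothness

Step 3 uses only a growth estimate near $u_0$, and such an estimate holds far more generally.

Let $K\subset\mathbb C$ be compact. Suppose that in a neighbourhood of $u_0\in K$ the set $K$ coincides with a $C^{1,\alpha}$ Jordan arc, $0<\alpha<1$, of which $u_0$ is not an endpoint. Let $\mathbf n_1,\mathbf n_2$ be the two normals at $u_0$. Let $\Omega_j$ be the component of $\widehat{\mathbb C}\setminus K$ into which $\mathbf n_j$ points; possibly $\Omega_1=\Omega_2$.

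For $a\notin K$, let $g(\cdot,a)$ be the Green function of the component containing $a$, extended by zero to the rest of the sphere. Let $Z\subset\widehat{\mathbb C}$ be closed and disjoint from $K$. For a rational function $f$ with poles in $Z$, put

$$
M_j=\sum_a\frac{\partial g(u_0,a)}{\partial\mathbf n_j},\qquad M=\max(M_1,M_2).
$$

The derivatives are one-sided, and the proof below shows that they exist. Constants now depend only on $K,u_0,Z,\alpha$.

**Theorem 3.** *Let $n$ be the number of poles of $f$ in $\Omega_1\cup\Omega_2$, counted with multiplicity. There are $C$ and $n_0$, independent of $f$, such that for $n\ge n_0$*

$$
|f'(u_0)|\le\bigl(1+Cn^{-\alpha/(2+\alpha)}\bigr)\,M\,\|f\|_K .
$$

*The constants can be chosen locally uniformly in $u_0$.*

We use three textbook facts.

1. A conformal map of the unit disc onto a Jordan domain with $C^{1,\alpha}$ boundary is $C^{1,\alpha}$ on the closed disc, with nonvanishing derivative. This is the Kellogg–Warschawski theorem [8, Theorems 3.5 and 3.6].
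2. Green functions are symmetric, and they tend to zero at every point of an arc contained in the boundary [9, Chapter 4].
3. A nonnegative harmonic function on the upper or lower half-plane has the Herglotz representation
$$
v(w)=|\operatorname{Im}w|\Bigl(\beta+\int_{\mathbb R}\frac{d\mu(t)}{|t-w|^2}\Bigr),\qquad\beta\ge0,\quad \mu\ge0.
$$
The measure $\mu$ has no mass on an open interval where $v$ extends continuously by zero.

*Proof.* Normalize so that $u_0=0$, $\mathbf n_1=i$ and $\|f\|_K=1$. Put $H=\sum_ag(\cdot,a)$. In each component of $\widehat{\mathbb C}\setminus K$, the function $\log|f|-H$ is subharmonic and has upper limit at most $0$ at the boundary. Hence $\log|f|\le H$ everywhere.

Near $0$, the set $K$ is a graph over the real axis. Take the parts of a small disc about $0$ above and below this graph, and round off their corners. This gives $C^{1,\alpha}$ Jordan domains $D_j\subset\Omega_j\setminus Z$ such that $D_1\cup D_2\cup K$ contains a neighbourhood of $0$. By fact 1, there are conformal maps $\psi_1,\psi_2$ of $D_1,D_2$ onto the upper and lower half-planes, respectively, with

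$$
\psi_j(u)=u+O(|u|^{1+\alpha}). \tag{5}
$$

The function $v=H\circ\psi_j^{-1}$ is nonnegative and harmonic. By fact 2 it vanishes continuously on an interval $(-r,r)$ independent of $f$. For $|t|\ge r$ and $|w|\le r/2$ we have $|t-w|^{-2}=t^{-2}(1+O(|w|))$. So fact 3 gives

$$
v(w)=L\,|\operatorname{Im}w|\,(1+O(|w|)),\qquad L=\beta+\int t^{-2}\,d\mu(t),
$$

where the implied constant depends only on $r$. Letting $u\to0$ along $\mathbf n_j$ and using (5), we find $L=M_j$. The same argument applies to each summand of $H$, so the individual normal derivatives exist. Thus, for $u\in D_j$ in a fixed disc about $0$,

$$
H(u)=M_j\,|\operatorname{Im}\psi_j(u)|\,(1+O(|u|))\le M\bigl(|\operatorname{Im}u|+C|u|^{1+\alpha}\bigr). \tag{6}
$$

The upper bound also holds on $K$, where $H=0$.

Fix points $u_j\in D_j$ in that disc. By symmetry, $a\mapsto g(u_1,a)+g(u_2,a)$ is continuous and positive on the compact set $Z\cap(\Omega_1\cup\Omega_2)$. Together with (6), this gives

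$$
cn\le H(u_1)+H(u_2)\le CM .
$$

Now repeat Step 3 with $F(z)=f(z/M)$ and $N=\lceil n^{\alpha/(2+\alpha)}\rceil$. Since $N/M\to0$, for large $n$ the estimate (6) lets us apply the lemma with

$$
A=\exp\bigl(CN^{1+\alpha}M^{-\alpha}\bigr)\le\exp\bigl(Cn^{-\alpha/(2+\alpha)}\bigr).
$$

This proves the inequality.

Finally, near $0$ the maps $\psi_j$ are $C^{1,\alpha}$ up to the boundary, with nonvanishing derivative. After an affine renormalization, the same maps serve at all nearby points of $K$, with uniform constants. $\blacksquare$

When $K$ is a single curve or arc, $n=\deg f$. Theorem 3 then gives [4, Theorem 2] and [5, Theorems 2.1 and 2.4], including their uniformity on closed subarcs away from endpoints.

Now let $K$ be a finite union of disjoint $C^{1,\alpha}$ arcs and curves, and take $Z=\{\infty\}$. At every point $u_0$ of the outer boundary of $K$ that is not an endpoint, polynomials $P$ of degree $n$ satisfy

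$$
|P'(u_0)|\le(1+o(1))\,n\,\max\Bigl(\frac{\partial g(u_0,\infty)}{\partial\mathbf n_1},\frac{\partial g(u_0,\infty)}{\partial\mathbf n_2}\Bigr)\|P\|_K .
$$

This is the inequality conjectured in [6, §5.2]. We do not address its sharpness for general $K$.
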